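\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{con*}{Conjecture}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Small gaps and zeros of $\zeta'(s)$]{Small gaps between zeros of $\zeta(s)$ and zeros of $\zeta'(s)$ near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume the Riemann Hypothesis. We show that a gap of length $v/\log\g$ between consecutive zeros of $\zeta(s)$ at large height $\g$, with $0<v\le4$, is the diameter of a half-disc containing exactly one zero of $\zeta'(s)$. This zero is within $(2-\sqrt{4-v^2/4})/\log\g$ of the critical line. This sharpens the half of a conjecture of Radziwi{\l}{\l} that was proved by Ge. We also prove the other half in two forms: with no loss when the cutoff in the counting functions is given a tail of arbitrary polynomial decay, and up to a factor $\log\log(1/v)$ in the length of the gaps for the sharp cutoff. The conjecture as stated follows from the pair correlation conjecture. The constant $4$, the distance above and the factor $\log\log(1/v)$ cannot be improved for polynomials with roots on the unit circle.
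\end{abstract}

\maketitle

\section{Introduction}

Let $s=\sigma+it$. We denote non-real zeros of $\zeta(s)$ by $\rho=\beta+i\g$ and those of $\zeta'(s)$ by $\rho'=\beta'+i\g'$, and we count both with multiplicity. The positive ordinates of the $\rho$ are $\g_1\le\g_2\le\cdots$, and $\g^+$ is the least ordinate strictly greater than $\g$. On the Riemann Hypothesis (RH) one has $\beta'\ge1/2$ (see \cite{Spe}, \cite{LMo}).

Soundararajan \cite{Sou} conjectured on RH that $(\beta'-1/2)\log\g'$ has lower limit zero exactly when $(\g^+-\g)\log\g$ does. Zhang \cite{Zha} proved that small gaps do produce zeros of $\zeta'(s)$ near the critical line, and the converse was studied in \cite{GYi} and \cite{Ki}. Farmer and Ki \cite{FKi} proposed comparing the two distributions. With $w$ the indicator function of $[0,1]$, put
\begin{align*}
m(v)&=\liminf_{T\to\infty}\frac{2\pi}{T\log T}\sum_{T\le\g_n\le2T}w\Big(\frac{(\g_{n+1}-\g_n)\log T}{2\pi v}\Big),\\
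m'(v)&=\liminf_{T\to\infty}\frac{2\pi}{T\log T}\sum_{T\le\g'\le2T}w\Big(\frac{(\beta'-1/2)\log T}{v}\Big),
\end{align*}
and let $\overline m$ and $\overline m'$ be the corresponding upper limits.

\begin{con*}[Radziwi{\l}{\l} \cite{Rad}]
Assume RH, and suppose that $m(v)\gg v^A$ or $m'(v)\gg v^A$ as $v\to0$, for some $A>0$. Then
\begin{equation}\label{conj}
m'(v^2)\asymp m(v/2\pi)\qquad(v\to0).
\end{equation}
\end{con*}

Radziwi{\l}{\l} showed that a power lower bound for either side of \eqref{conj} passes to the other side with the loss of a factor $v^\delta$, for any $\delta>0$. Ge \cite{Ge} then proved on RH that $m(v/2\pi)\le m'(v^2)$ for small $v$, which is one half of \eqref{conj}. We first sharpen Ge's inequality and then turn to the other half. For $0\le v\le4$ let
$$
\Phi(v)=2-\sqrt{4-v^2/4},
$$
so that $\Phi(v)=v^2/16+O(v^4)$ and $\Phi(v)\le v^2/8$.

\begin{thm}\label{thm m}
Assume RH. For $0<v\le4$ we have $m(v/2\pi)\le m'(\Phi(v))$.
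\end{thm}

This comes from a statement about individual gaps.

\begin{thm}\label{thm box}
Assume RH. Let $\g$ be sufficiently large, and suppose that $v=(\g^+-\g)\log\g\le4$. Then $\zeta'(s)$ has exactly one zero $\rho'$ with
$$
1/2<\beta'\le1/2+2/\log\g,\qquad\g\le\g'\le\g^+.
$$
It lies in the open disc with diameter $[1/2+i\g,1/2+i\g^+]$, and $(\beta'-1/2)\log\g<\Phi(v)$.
\end{thm}

Theorem 2 of \cite{Ge} is proved for $v<0.4$ and has $v^2/4$ in place of $\Phi(v)$. Zhang's Theorem 3 in \cite{Zha} allows $v<2\pi$, but does not attach different zeros to different gaps. The coefficient $1/16$ agrees with the expansion found for polynomials by Due\~nez et al.\ \cite{Due}. Random matrix theory predicts $m(v)\sim\pi^2v^3/9$ (compare \eqref{pcc} below) and $m'(v)\sim8v^{3/2}/(9\pi)$ (see \cite{Mez}, \cite{Due}). Both sides in Theorem \ref{thm m} should therefore be asymptotic to $v^3/(72\pi)$.

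The range $v\le4$ includes gaps that are known to occur. Durkan and Pearce-Crump \cite[Theorem 2]{DPC} have shown on RH that $m(v)>0$ for every $v>1/2$; see also \cite{BHe}. Theorem \ref{thm m} turns this into the following.

\begin{cor}\label{cor pos}
Assume RH. Then $m'(v)>0$ for every $v>\Phi(\pi)=0.7620\ldots$.
\end{cor}

Soundararajan \cite{Sou} obtained a positive proportion for $v>2.6$.

For $A>0$ let $w_A(u)=\min(1,u^{-A})$, which tends to $w(u)$ as $A\to\infty$. Define $m_A$ like $m$ with $w_{2A}$ in place of $w$, and $m'_A$ like $m'$ with $w_A$ in place of $w$. For these functions both halves of the conjecture hold, and no lower bound has to be assumed.

\begin{thm}\label{thm soft}
Assume RH. For every $A>0$ we have $m'_A(v^2)\asymp_A m_A(v/2\pi)$ uniformly for $0<v\le1$.
\end{thm}

For the sharp cutoff we lose an iterated logarithm.

\begin{thm}\label{thm conv}
Assume RH. There is an absolute constant $C$ such that
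\begin{equation}\label{conv}
m'(v^2)\le(1+\eps)\,m\Big(\frac{Kv}{2\pi}\Big)+C\exp\big(-e^{K/\sqrt2-C/\eps}\big)
\end{equation}
for $0<\eps\le1$, $0<v\le1/2$ and $0<K\le2\pi/v$. Under the hypothesis of the conjecture, for each fixed $c>\sqrt2$ and $v\to0$,
\begin{equation}\label{loglog}
m\Big(\frac{v\sqrt{4-v^2}}{\pi}\Big)\le m'(v^2)\le(1+o(1))\,m\Big(\frac{cv}{2\pi}\log\log\frac1v\Big).
\end{equation}
\end{thm}

In Theorem 1 of \cite{Rad} the gaps are longer by a factor $v^{-\delta}$ rather than $\log\log(1/v)$. Keeping $Kv$ fixed in \eqref{conv}, we also see that $m$ is positive everywhere as soon as
$$
m'(v)\ge\exp\big(-\exp(o(v^{-1/2}))\big)\qquad(v\to0).
$$
Radziwi{\l}{\l} reached this conclusion from $m'(v)\gg v^A$. Farmer and Ki reached a weaker one from a lower bound $\exp(-o(v^{-1/2}))$, and it is asked in \cite{Rad} whether their exponent $1/2$ can be increased. We see that any exponent is admissible.

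Next we give conditions under which nothing is lost. By the pair correlation conjecture \cite{Mon} we mean that, for each fixed $v>0$,
\begin{equation}\label{pcc}
\frac{2\pi}{T\log T}\#\Big\{(n,k):k\ge1,\ T\le\g_n\le2T,\ \g_{n+k}-\g_n\le\frac{2\pi v}{\log T}\Big\}
\to\int_0^v\Big(1-\frac{\sin^2\pi u}{\pi^2u^2}\Big)du.
\end{equation}

\begin{thm}\label{thm reg}
Assume RH.

\textup{(i)} The pair correlation conjecture implies that $v^{3/2}\ll m'(v)\le\overline m'(v)\ll v^{3/2}$ for $0<v\le1$, and that \eqref{conj} holds.

\textup{(ii)} Suppose that $m(v)\gg v^A$ and $\overline m(v)\ll m(v)$ for $0<v\le1$. Then \eqref{conj} holds if and only if $m(2v)\ll m(v)$. Whether or not this is so, for each $\eps>0$ it holds along $v=2^{-j}$ for all $j$ outside a set of upper density at most $\eps$, with constants depending on $\eps$.
\end{thm}

Part (i) removes the factors $v^{\pm\delta}$ from Corollary 1 of \cite{Rad}. We do not prove \eqref{conj} under the hypothesis of the conjecture alone. Proposition \ref{prop ex} shows that the corresponding statement is false for random polynomials with roots on the unit circle, and that for them even the constant $\sqrt2$ in Theorem \ref{thm conv} cannot be lowered.

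As in \cite{Sou} and \cite{Zha}, we start from the positivity of the terms $\Re\,(s-\rho)^{-1}$. The idea that a small $\beta'-1/2$ makes a sum $\sum(t-\g)^{-1}$ large is due to Ki \cite{Ki} and to Farmer and Ki \cite{FKi}. In \cite{FKi} and \cite{Rad} such sums are controlled by Selberg's formula and moments of Dirichlet polynomials. We use moments only for distant zeros, and treat the sum over nearby zeros as a Hilbert transform.

Section \ref{sec prelim} states the lemmas, from which the theorems are deduced in Section \ref{sec thm}. The lemmas are proved in Section \ref{sec lem}, and the polynomial examples are constructed in Section \ref{sec ex}.

\section{Preliminary results}\label{sec prelim}

From now on we assume RH and take $T$ large. Put $L=\log T$ and $\cN=TL/2\pi$. Both $\zeta(s)$ and $\zeta'(s)$ have $(1+o(1))\cN$ zeros with ordinate in $[T,2T]$ (see \cite{Ber} for the latter). An interval of length $1$ at this height contains $O(L)$ ordinates $\g_n$. We index the negative ordinates by $n\le0$ and set
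$$
t_n=\g_nL,\qquad g_n=t_{n+1}-t_n,\qquad
F(z)=\frac1L\frac{\zeta'}{\zeta}\Big(\frac12+\frac zL\Big),\qquad z=x+iy.
$$
Our two counting functions are
$$
G(d)=\#\{n:T\le\g_n\le2T,\ g_n\le d\},\qquad
Z(u)=\#\{\rho':T\le\g'\le2T,\ (\beta'-\tfrac12)L\le u\}.
$$

Let $z$ and $z_0$ lie in the rectangle $0\le x\le L$, $T-1\le y/L\le2T+1$, and not be poles of $F$. The Hadamard product and Stirling's formula give
\begin{gather}
\Re F(z)=\sum_n\frac{x}{|z-it_n|^2}-\kappa(z),\qquad\frac12-\frac1L<\kappa(z)<\frac12,\label{re}\\
F(z)-F(z_0)=\sum_n\Big(\frac1{z-it_n}-\frac1{z_0-it_n}\Big)+O(1).\label{diff}
\end{gather}
Indeed $2L\kappa(z)=\log(t/2\pi)+O(1/T)$ with $t=y/L$. By \eqref{re}, $F$ does not vanish on $x=0$. The zeros of $\zeta'(s)$ on the critical line therefore come from multiple zeros of $\zeta(s)$, and $Z(0)=G(0)$.

\begin{lem}\label{lem disc}
Let $T\le\g_n\le2T$ and $0<g_n\le4$. Then $F$ has exactly one zero in the box $0<x\le2$, $t_n\le y\le t_{n+1}$. It lies in the open disc with diameter $[it_n,it_{n+1}]$ and has $x<\Phi(g_n)$.
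\end{lem}

For longer gaps we use Proposition 1.6 of Soundararajan \cite{Sou}; see also \cite[Lemma 7]{Rad}.

\begin{lem}\label{lem sound}
For large $\g$, at most one zero of $\zeta'(s)$, counted with multiplicity, satisfies $1/2<\beta'<1/2+1/\log\g$ and $\g\le\g'\le\g^+$.
\end{lem}

Let $L^{-1/2}\le v\le1/2$ and $0<d\le2\pi$. Call a zero $z$ of $F$ \emph{near} if $0<x\le v^2$ and $TL\le y\le2TL$. Its \emph{gap} is the interval $[t_n,t_{n+1})$ containing $y$. By Lemma \ref{lem sound}, near zeros are simple and have different gaps. If $B$ is the number of near zeros whose gap is longer than $d$, it follows that
\begin{equation}\label{ZB}
Z(v^2)\le G(d)+B+1.
\end{equation}

Let $1\le R\le L$. A \emph{window} is an interval $W=[jR,(j+1)R)$, $j\in\mathbb Z$, that meets $[TL,2TL]$. We write $W^*=[(j-1)R,(j+2)R)$, and $B_W$ for the contribution to $B$ of the zeros with $y\in W$. We call $W$ \emph{regular} if $|F(R+iy_0)|\le C_0$ for some $y_0\in W$, where $C_0$ is fixed by the next lemma. All numbered constants are absolute.

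\begin{lem}\label{lem irr}
There are constants $C_0,R_0\ge2$ such that, for fixed $R\ge R_0$ and $T$ large in terms of $R$, only $O(e^{-R}\cN)$ near zeros have $y$ in an irregular window. The implied constant is absolute. If $R=L$, every window is regular.
\end{lem}

The next lemma is the main step towards the upper bounds for $m'$.

\begin{lem}\label{lem field}
Let $W$ be regular and put $M=1/(\sqrt2\,v)$. Then $W^*$ contains $O(R)$ of the $t_n$. There is also a set $E\subset\mathbb R$ of measure $B_Wd/4$, at distance at least $d/8$ from every $t_n$, such that
$$
\Big|\sum_{t_n\in W^*}\frac1{t-t_n}\Big|\ge M-\frac{C_1}d\qquad(t\in E).
$$
\end{lem}

We write this sum as $h_0(t)+h_1(t)$, where $h_0$ consists of the terms with $g_n\le d$. Let $k_W$ be the number of those terms. Boole's identity (see \cite{Loo}) states that
\begin{equation}\label{boole}
\operatorname{meas}\{t\in\mathbb R:|h_0(t)|>\lambda\}=2k_W/\lambda\qquad(\lambda>0).
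\end{equation}
Together with M.~Riesz's theorem that the Hilbert transform is bounded on $L^q(\mathbb R)$ for $1<q<\infty$, this will give the following bound.

\begin{lem}\label{lem riesz}
For $p>0$ and all $v\ge L^{-1/2}$,
$$
Z(v^2)\ll_p\sum_{T\le\g_n\le2T}w_p(g_n/v)+L.
$$
\end{lem}

Our last statement concerns optimality and is not used in the proofs of the theorems. Let $P$ be a polynomial of degree $N$ with roots $e^{-it_j/N}$, where $t_1\le\dots\le t_N<t_1+2\pi N$, and put $t_{j+N}=t_j+2\pi N$. The analogue of $F$ is
\begin{equation}\label{poly}
F_P(z)=\frac d{dz}\log P(e^{-z/N})=\frac1{2N}\sum_{j=1}^N\coth\frac{z-it_j}{2N}-\frac12,
\end{equation}
which satisfies \eqref{re} with $\kappa=1/2$. Let $Nm_P(v)$ be the number of $1\le j\le N$ with $t_{j+1}-t_j\le2\pi v$, and let $Nm_P'(v)$ be the number of zeros $\omega$ of $P'$ with $-N\log|\omega|\le v$. If $P$ is random, $m_P$ and $m'_P$ denote the expected values of these proportions.

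\begin{prop}\label{prop ex}
\textup{(i)} If $0<v\le4$ and $0<u<\Phi(v)$, there is a $P$ with $m_P(v/2\pi)>m'_P(u)$. If $v>4$, there is a $P$ with a gap $[a,b]$ of length $v$ such that no box $0<x\le X$, $a\le y\le b$ contains exactly one zero of $F_P$.

\textup{(ii)} There is a random $P$ with $\mathbb P(N\ge R)\ll e^{-R}$ and $m_P(v)\gg v^3$ for $0<v\le1$, such that for every $0<c<\sqrt2$
$$
\limsup_{v\to0}\ m'_P(v^2)\Big/m_P\Big(\frac{cv}{2\pi}\log\log\frac1v\Big)=\infty.
$$
\end{prop}

Since $|F_P(R+iy)|\le1$ for $R\ge N$, the example in (ii) also obeys the analogue of Lemma \ref{lem irr}.

\section{Proofs of Theorems \ref{thm box}, \ref{thm m}, \ref{thm soft}, \ref{thm conv} and \ref{thm reg}}\label{sec thm}

\begin{proof}[Proof of Theorems \ref{thm box} and \ref{thm m}]
Theorem \ref{thm box} is Lemma \ref{lem disc} with $T=\g$.

For general $T$, consider the $n$ with $T\le\g_n\le2T$ and $g_n\le4$. Those with $g_n=0$ correspond to the zeros of $\zeta'(s)$ on the critical line. To each of the others Lemma \ref{lem disc} attaches a zero with $\g_n<\g'<\g_{n+1}$. These zeros are distinct, and at most one has $\g'>2T$. After discarding at most one $n$, we thus have an injection $n\mapsto\rho'$ with
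\begin{equation}\label{inj}
T\le\g'\le2T,\qquad(\beta'-1/2)L\le\Phi(g_n).
\end{equation}
As $\Phi$ is increasing, $G(v)\le Z(\Phi(v))+1$ for $v\le4$, and Theorem \ref{thm m} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm soft}]
Fix $0<v\le1$, and put
$$
\Sigma=\sum_{T\le\g_n\le2T}w_{2A}(g_n/v),\qquad
\Sigma'=\sum_{T\le\g'\le2T}w_{2A}\big(\sqrt{(\beta'-1/2)L}\,/v\big).
$$
The lower limits of $\Sigma/\cN$ and $\Sigma'/\cN$ are $m_A(v/2\pi)$ and $m'_A(v^2)$. For $p>0$ we have
\begin{equation}\label{dyadic}
w_p(u)\le2^p\sum_{j\ge0}2^{-jp}w(u/2^j).
\end{equation}
Using this with $p=2A$, and then Lemma \ref{lem riesz} with $p=2A+1$, we find
$$
\Sigma'\ll_A\sum_{j\ge0}2^{-2Aj}Z(4^jv^2)
\ll_A\sum_{T\le\g_n\le2T}\sum_{j\ge0}2^{-2Aj}w_{2A+1}\Big(\frac{g_n}{2^jv}\Big)+L\ll_A\Sigma+L.
$$
In the last step the sum over $j$ is split at $2^j=g_n/v$ into two geometric series.

Conversely, by \eqref{inj} the terms with $g_n\le4$ contribute at most $\Sigma'+1$ to $\Sigma$. The other terms contribute $O(v^{2A}\cN)$, while $\Sigma'\ge v^{2A}Z(1)\gg v^{2A}\cN$ by Corollary \ref{cor pos}. Hence $\Sigma\ll\Sigma'+1$.
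\end{proof}

\begin{proof}[Proof of Theorem \ref{thm conv}]
Take $d=Kv$, so that $Md=K/\sqrt2$. Let $W$ be regular, and let $E$ be as in Lemma \ref{lem field}. There are $O(R)$ points $t_n$ occurring in $h_1$, and any two of them are more than $d$ apart. For $t\in E$, the positive terms of $h_1(t)$ therefore have sum at most
$$
\frac8d+\sum_{1\le j\ll R}\frac1{jd}\le\frac{\log R+C_2}d.
$$
The same holds for the absolute values of the negative terms, so $|h_1(t)|\le(\log R+C_2)/d$. We choose
$$
R=\exp\big(K/\sqrt2-C_1-C_2-25/\eps\big).
$$
If $R<R_0$, then \eqref{conv} follows from $m'\le1$, provided $C$ is large enough. Otherwise Lemma \ref{lem field} gives $|h_0|>24/(\eps d)$ on $E$. By \eqref{boole},
$$
B_Wd/4\le\eps k_Wd/12,\qquad\text{that is,}\qquad B_W\le\eps k_W/3.
$$
Each $t_n$ lies in at most three of the $W^*$, so $\sum_Wk_W\le3G(d)+O(L)$. Now \eqref{ZB} and Lemma \ref{lem irr} yield
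$$
Z(v^2)\le(1+\eps)G(Kv)+O(e^{-R}\cN+L),
$$
which proves \eqref{conv}.

The first inequality in \eqref{loglog} is Theorem \ref{thm m}. For the second, fix $\eps$ and take $K=c\log\log(1/v)$. Since $c>\sqrt2$, the last term in \eqref{conv} tends to zero faster than every power of $v$. In view of Theorem \ref{thm m}, either hypothesis of the conjecture gives $m'(v^2)\gg v^{2A}$, so this term is $o(m'(v^2))$. As $\eps$ is arbitrary, \eqref{loglog} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reg}]
Since $G(d)\le2\cN$ for all $d$, Lemma \ref{lem riesz} and \eqref{dyadic} give, for every $p>0$,
\begin{equation}\label{sup}
\overline m'(v^2)\ll_p\sum_{j\ge0}2^{-jp}\,\overline m(2^jv/2\pi).
\end{equation}

(i) Let $Q(v)$ be the integral in \eqref{pcc}. Then $\overline m(v)\le Q(v)\ll v^3$ for all $v>0$, and \eqref{sup} with $p=4$ gives $\overline m'(v^2)\ll v^3$. By Theorem \ref{thm m} it remains to prove that $m(v)\gg v^3$ for small $v$.

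Fix $d>0$, and let $G_k(d)$ count the $n$ with $T\le\g_n\le2T$ and $t_{n+k}-t_n\le d$. It is non-increasing in $k$ and vanishes unless $k\ll L$. If $t_{n+8j}-t_n\le d$, then at least four of the eight differences $t_{n+(i+1)j}-t_{n+ij}$, $0\le i\le7$, are at most $d/4$. For given $j$, each difference arises from at most eight $n$. Hence $G_{8j}(d)\le2G_j(d/4)+O(L)$, and
$$
\sum_{k\ge1}G_k(d)\le7G(d)+8\sum_{j\ge1}G_{8j}(d)\le7G(d)+16\sum_{j\ge1}G_j(d/4)+O(L^2).
$$
Thus $7m(v)\ge Q(v)-16Q(v/4)$, and the right side is asymptotic to $\pi^2v^3/12$ as $v\to0$.

(ii) The hypotheses give $\overline m(v)\ll m(v)$ for all $v>0$. If $m(2v)\le Dm(v)$, then \eqref{sup} with $2^p=2D$ gives the upper bound in \eqref{conj}, and Theorem \ref{thm m} gives the lower bound. Conversely, Theorem \ref{thm m} and \eqref{conj} imply that $m(2v/2\pi)\le m'(v^2)\ll m(v/2\pi)$ for small $v$.

For the last assertion, write $m(2^{-j}/2\pi)=2^{-a_j}$ for $j\ge0$. The sequence $a_j$ is non-decreasing, and $0\le a_j\le Aj+O(1)$. Put $H=A/\eps$, and call $j$ bad if $a_j-a_i>H(j-i)$ for some $0\le i<j$. Working downwards from $J$, we can cover the bad $j\le J$ by disjoint intervals $(i,j]$ of this kind. Their total length is at most $a_J/H$, so the bad $j$ have upper density at most $\eps$. If $j$ is not bad and $v=2^{-j}$, then $m(2^rv/2\pi)\le2^{a_0+Hr}m(v/2\pi)$ for all integers $r\ge0$. Now apply \eqref{sup} with $p=H+1$.
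\end{proof}

\section{Proofs of Lemmas \ref{lem disc}, \ref{lem irr}, \ref{lem field} and \ref{lem riesz}}\label{sec lem}

\begin{proof}[Proof of Lemma \ref{lem disc}]
Translate $y$ so that the gap becomes $[-l,l]$, where $l=g_n/2\le2$, and put
$$
q(z)=\frac1{z-il}+\frac1{z+il},\qquad\text{so that}\qquad
\Re q(z)=\frac{2x(x^2+y^2+l^2)}{(x^2+y^2+l^2)^2-4l^2y^2}.
$$
By \eqref{re} we have $\Re F>\Re q-1/2$ in the box. Direct calculation shows that, for $x>0$,
\begin{align}
\Re q(z)-\frac1x&=\frac{x^4-(l^2-y^2)^2}{x\,|z^2+l^2|^2},\label{q1}\\
\Re q(z)-\frac{2x}{x^2+l^2}&=\frac{2xy^2(3l^2-x^2-y^2)}{(x^2+l^2)\,|z^2+l^2|^2}.\label{q2}
\end{align}
At a point of the box with $|z|\ge l$ we have $0\le l^2-y^2\le x^2$. There \eqref{q1} gives $\Re F>1/x-1/2\ge0$. All zeros in the box therefore lie in the half-disc $|z|<l$, $x>0$.

Traverse the boundary of this half-disc counterclockwise, cutting off the poles $\pm il$ by circular arcs of radius $\eta\to0$. Near these poles $F(z)\sim\mu_\pm/(z\mp il)$, where $\mu_\pm$ are positive integers. Each small arc thus increases $\arg F$ by $\pi/2+o(1)$. On the semicircle $\Re F>0$, and $\arg F=o(1)$ at both ends, so the change is $o(1)$. On the diameter $\Re F=-\kappa<0$, and $\arg F$ passes from $\pi/2+o(1)$ at the top to $3\pi/2+o(1)$ at the bottom. The total change is $2\pi$, so there is exactly one zero.

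At this zero \eqref{q2} gives $2x/(x^2+l^2)\le\Re q<1/2$, that is, $x^2-4x+l^2>0$. Since $x<2$, we conclude that $x<2-\sqrt{4-l^2}=\Phi(g_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem irr}]
We have $F(L+iy)\ll1/L$, which settles the case $R=L$.

For fixed $R$ put $X=T^{1/R}$ and $\sigma_1=1/2+1/\log X=1/2+R/L$. Selberg's estimate (see \cite[\S14.21]{Tit}) says that, on RH and for $4\le X\le t^2$,
$$
\frac{\zeta'}{\zeta}(\sigma_1+it)\ll\Big|\sum_{n<X^2}\frac{\Lambda_X(n)}{n^{\sigma_1+it}}\Big|+\log t,
$$
with weights $0\le\Lambda_X(n)\le\Lambda(n)$ independent of $t$. The proper prime powers contribute $O(L)$. Denoting the sum over primes by $L\,D(t)$, we obtain
$$
|F(R+iLt)|\le C_3(1+|D(t)|)\qquad(T-1\le t\le2T+1)
$$
with $C_3\ge1$. Take $C_0=2C_3$ and $k=\lfloor R/2\rfloor$. If $Lt$ lies in an irregular window, then $|D(t)|>1$, and so $|F(R+iLt)|\le C_0|D(t)|^{2k}$. The Dirichlet polynomial $D^k$ has length at most $T$. The mean value theorem for Dirichlet polynomials therefore gives
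$$
\int_{T-1}^{2T+1}|D(t)|^{2k}dt\ll T\,k!\,\Big(\frac1{L^2}\sum_{p<X^2}\frac{\log^2p}p\Big)^k\le T\Big(\frac{C_4}R\Big)^k\ll Te^{-R}
$$
for $R\ge R_0$.

Suppose that an irregular window $W$ contains $r$ of the $t_n$. By \eqref{re}, for each $y\in W$,
$$
r/(2R)\le\Re F(R+iy)+1/2\le2|F(R+iy)|.
$$
At most $r+1$ gaps meet $W$, so the number of near zeros with $y\in W$ is at most $r+1\le5\int_W|F(R+iy)|\,dy$. The sum of these integrals over the irregular windows is $O(LTe^{-R})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem field}]
Choose $z_0=R+iy_0$ with $y_0\in W$ and $|F(z_0)|\le C_0$. By \eqref{re},
$$
\sum_n|z_0-it_n|^{-2}\ll1/R.
$$
For $t_n\in W^*$ we have $R\le|z_0-it_n|\le3R$, so there are $O(R)$ such $t_n$.

Let $z$ be a near zero with $y\in W$. Then $|z-z_0|\le2R$. For $t_n\notin W^*$ we have $|z-it_n|\ge R$, and hence $|z_0-it_n|\le3|z-it_n|$. It follows that $\sum_{t_n\notin W^*}|z-it_n|^{-2}\ll1/R$, and that these $t_n$ contribute $O(1)$ to \eqref{diff}. The terms $1/(z_0-it_n)$ with $t_n\in W^*$ also contribute $O(1)$.

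In the rest of the proof all sums are over $t_n\in W^*$. Put $a_n=y-t_n$, $r_n=|z-it_n|$ and $S=\sum r_n^{-2}$. As $F(z)=0$, the imaginary part of \eqref{diff} and formula \eqref{re} give
\begin{equation}\label{S}
\sum\frac{a_n}{r_n^2}\ll1,\qquad xS\le\frac12,\qquad S\ge\frac{\kappa(z)}{v^2}-O(1)\ge M^2-O(1).
\end{equation}
The last step uses $v^2\ge1/L$.

Now suppose that the gap of $z$ is longer than $d$. It extends more than $d/2$ to at least one side of $y$. On that side take the interval of points $t=y+u$ with $d/8\le|u|\le3d/8$. This interval has length $d/4$ and is at distance at least $d/8$ from every $t_n$. Different zeros give intervals in different gaps. We let $E$ be the union of these intervals.

It remains to bound the sum at such a point $t$. If $S=0$, then $M\ll1$ by \eqref{S}, and there is nothing to prove because $d\le2\pi$. Otherwise put $\delta=S^{-1/2}-x$, which is positive since $x^2S\le1/8$. As $r_n\ge S^{-1/2}$, we have $|a_n|\ge\delta$. Consider the identity
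\begin{equation}\label{id}
\sum\frac{a_n}{r_n^2}-\sum\frac1{t-t_n}
=u\sum\frac1{r_n^2}\cdot\frac{a_n}{a_n+u}-x^2\sum\frac1{r_n^2(t-t_n)}.
\end{equation}
The last term has modulus at most $8x^2S/d\le1/d$. Since $y$ and $t$ lie in the same gap, $a_n$ and $a_n+u$ have the same sign. Therefore
$$
\frac{a_n}{a_n+u}\ge\frac{|a_n|}{|a_n|+|u|}\ge\frac{\delta}{\delta+|u|},
$$
and the first term on the right of \eqref{id} has modulus at least
$$
\frac{S\delta|u|}{\delta+|u|}\ge S\delta-\frac{S\delta^2}{|u|}\ge\sqrt S-\frac12-\frac8d.
$$
By \eqref{S} we conclude that $|\sum(t-t_n)^{-1}|\ge M-O(1)-9/d$. Since $d\le2\pi$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem riesz}]
Let $M=1/(\sqrt2\,v)$ and $d=2(C_1+33)/M$, so that $d\asymp v$. If $v>1/2$ or $d>2\pi$, then $v\gg1$. In that case the lemma follows from $Z(v^2)\ll\cN$ and the trivial bound $G(4\pi)\ge(1/2+o(1))\cN$.

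Otherwise take $R=L$, so that Lemma \ref{lem field} applies to every window $W$. We spread each point of $h_1$ evenly over the gap that follows it, and set
$$
f=\sum_{\substack{t_n\in W^*\\ g_n>d}}\frac1{g_n}\mathbf 1_{[t_n,t_{n+1})},\qquad
\tilde f(t)=\mathrm{p.v.}\int_{\mathbb R}\frac{f(u)}{t-u}\,du.
$$
Let $t\in E$. For a gap that does not contain $t$,
$$
\Big|\frac1{t-t_n}-\frac1{g_n}\int_{t_n}^{t_{n+1}}\frac{du}{t-u}\Big|\le\int_{t_n}^{t_{n+1}}\frac{du}{(t-u)^2}.
$$
These gaps are disjoint and at distance at least $d/8$ from $t$, so the errors total at most $16/d$. The gap containing $t$ contributes at most $8/d+g_n^{-1}\log(8g_n/d)\le16/d$. Hence $|h_1(t)-\tilde f(t)|\le32/d$.

By Lemma \ref{lem field} and the choice of $d$, every $t\in E$ satisfies $|h_0(t)|>1/d$ or $|\tilde f(t)|\ge M/2$. From \eqref{boole} and Riesz's theorem with exponent $p+1$ we get
$$
\frac{B_Wd}4\le2k_Wd+\Big(\frac2M\Big)^{p+1}\int_{\mathbb R}|\tilde f|^{p+1}
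\ll_p k_Wd+d^{p+1}\sum_{\substack{t_n\in W^*\\ g_n>d}}g_n^{-p}.
$$
Thus $B_W\ll_p\sum_{t_n\in W^*}w_p(g_n/v)$. We sum over $W$, noting that each $t_n$ occurs at most three times and that only $O(L)$ of those occurring lie outside $[TL,2TL]$. Since also $G(d)\ll_p\sum_{T\le\g_n\le2T}w_p(g_n/v)$, the lemma follows from \eqref{ZB}.
\end{proof}

No mean value estimate enters this proof. This may seem to conflict with the rate $m'(v)\gg v^2$ that is inferred from plots in \cite[\S1.1]{FKi} for roots equally spaced on an arc. In that example, however, $\tilde f$ has only logarithmic singularities, and exceeds $M$ in modulus on an exponentially small part of the arc.

\section{Proof of Proposition \ref{prop ex}}\label{sec ex}

\begin{proof}[Proof of \textup{(i)}]
Let $l=v/2$ and
$$
P(\omega)=(\omega^2-2\omega\cos(l/N)+1)(\omega+1)^{N-2}.
$$
Then $P'$ has $N-3$ zeros at $-1$ and two others. By \eqref{poly}, as $N\to\infty$, the function $F_P(z)$ tends to $2z/(z^2+l^2)-1/2$ locally uniformly away from $\pm il$. By Hurwitz's theorem, the two other zeros correspond to points $z$ tending to $2\pm\sqrt{4-l^2}$.

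If $v\le4$ and $N$ is large, we obtain $Nm_P(v/2\pi)=N-2$ and $Nm'_P(u)=N-3$. If $v>4$ and $N$ is large, the two points are non-real complex conjugates with $|y|<l$. A box over the gap $[-l,l]$ then contains both or neither.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $P_k$ have degree $k$ and roots $e^{ijd/k}$, $0\le j<k$, where $d=e^{-k}$. Put $H=\sum_{1\le j<k}1/j$. By \eqref{poly}, as $k\to\infty$,
$$
\frac dH\,F_{P_k}\Big(\frac{d\xi}H\Big)=\frac1\xi+\frac1H\sum_{1\le j<k}\frac1{\xi/H+ij}+O(d)\longrightarrow\frac1\xi-i,
$$
locally uniformly for $\xi\ne0$. Hence $F_{P_k}$ has a zero $z$ with $|z|\sim d/\log k$. Formula \eqref{re} with $\kappa=1/2$ shows that $0<x\le|z|^2/2$ at this zero. With $v_k=|z|/\sqrt2$ we therefore have, for large $k$,
$$
m'_{P_k}(v_k^2)\ge\frac1k,\qquad v_k\log\log\frac1{v_k}\sim\frac{e^{-k}}{\sqrt2}.
$$

Let $P$ equal $P_k$ with probability $e^{-k}$, for $k=3,9,27,\dots$. With the remaining probability let $P$ be a quadratic whose shorter gap is $2\pi V$, where $\mathbb P(V\le v)=v^3$ for $0\le v\le1$. Then $\mathbb P(N\ge R)\ll e^{-R}$ and $m_P(v)\gg v^3$.

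Let $0<c<\sqrt2$ and let $k$ be a large power of $3$. Then $cv_k\log\log(1/v_k)<e^{-k}$. Gaps this short come only from the quadratic and from the $P_{k'}$ with $k'\ge3k$. Consequently
$$
m_P\Big(\frac{cv_k}{2\pi}\log\log\frac1{v_k}\Big)\ll e^{-3k},\qquad\text{whereas}\qquad m'_P(v_k^2)\ge\frac{e^{-k}}k.
$$
The ratio of the second quantity to the first tends to infinity.
\end{proof}

\end{document}
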